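\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Defn}[1]{{\boldmath\it\bfseries #1}}
\newcommand{\Reals}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\loc}{{\rm loc}}
\newcommand{\jw}{\langle w\rangle}
\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A Green's function proof of the Sobolev-class Yamabe theorem]
{A Green's function proof of the Yamabe theorem for Sobolev-class
asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

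\begin{abstract}
Allen, Lee, and Maxwell solved the Yamabe problem within each of two
families of Sobolev classes of asymptotically hyperbolic metrics. We give
a short proof of their theorem for the full range of parameters. The
Green's operator of $-\Delta+n$ on the hyperbolic half space is an average
of linear changes of variables, and so it preserves boundary regularity
up to exactly the order appearing in the theorem. The implicit function
theorem then gives regular solutions near each point at infinity, and a
global solution, found by minimization, agrees with them to high order.
No Fredholm theory, asymptotic expansion, or barrier is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n\ge3$, and put
$q_n=\frac{2n}{n-2}$ and $a_n=q_n+2$. A positive function $\Theta$ changes
scalar curvature by the rule
\begin{equation}\label{eq:conformal}
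\R[\Theta^{q_n-2}g]=\Theta^{1-q_n}\bigl(-a_n\Delta_g\Theta+\R[g]\Theta\bigr),
\end{equation}
where $\Delta_g=\Div\nabla$. The new metric therefore has the scalar
curvature of hyperbolic space exactly when
\begin{equation}\label{eq:yamabe}
-a_n\Delta_g\Theta+\R[g]\Theta+n(n-1)\Theta^{q_n-1}=0.
\end{equation}
On an asymptotically hyperbolic manifold, the Yamabe problem asks for a
solution that tends to $1$ at infinity.

For metrics with a smooth conformal compactification, existence goes back
to \cite{LN,AM}. It was shown in \cite{ACF,Mazzeo} that the solution
generally contains a logarithmic term at order $n$, and so is less regular
at the conformal boundary than the data. This leads one to look for classes
of metrics that the solution does not leave. Such classes were found in the
H\"older scale in \cite{WAH}, and in the Sobolev scale by Allen, Lee, and
Maxwell \cite{ALM}. The Sobolev classes include metrics whose
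compactification is only $W^{1,p}$ with $p>n$, so that the scalar curvature
is a distribution.

The proof in \cite{ALM}, which is the only one we know of, rests on two
large pieces of theory: a Taylor expansion at the boundary for rough tensor
fields, and a Fredholm theorem for elliptic operators of rough metrics. With
these in place, it corrects the scalar curvature order by order, builds
barriers after two further conformal changes, and runs four bootstraps. In
this paper we obtain the same theorem from the Green's function of a single
scalar operator on hyperbolic space. We use the definitions of \cite{ALM}
and none of its results. We do not reprove its Fredholm theorem, which has
other applications.

\subsection*{Main results}
Let $\bar M$ be a smooth, compact, connected $n$-manifold with nonempty
boundary $\partial M$ and interior $M$, and let $\rho$ be a smooth defining
function for $\partial M$. By \Defn{boundary coordinates} we mean smooth
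coordinates $z=(x,y)$, centered at a point of $\partial M$, with $y=\rho$.

The half space $\Hyp=\Reals^{n-1}\times(0,\infty)$ carries the hyperbolic
metric $\breve g=y^{-2}|dz|^2$. It is also a group with identity $o=(0,1)$:
for $z=(x,y)$ and $w=(\xi,\eta)$ we set
\[
zw=\Phi_z(w)=(x+y\xi,\,y\eta).
\]
Each $\Phi_z$ is an isometry. Let $B_t$ be the hyperbolic ball of radius $t$
about $o$, which is also a Euclidean ball, and let $B=B_1$. Fix $1<p<\infty$
and write $\|\cdot\|_\sigma$ for the norm of the Bessel potential space
$H^{\sigma,p}(B)$. We measure a function near $z$, at scale $y$, by the
\Defn{local norms}
\[
[f]_{\sigma,j}(z)=\|(\partial^jf)\circ\Phi_z\|_{\sigma-j},
\qquad [f]_\sigma=[f]_{\sigma,0},
\]
where $\partial^jf$ is the array of partial derivatives of order $j$. The
spaces $L^t$ on $\Hyp$ always refer to Lebesgue measure.

Let $m\ge1$ be an integer, let $s\ge m$ be real, and let $r\in\{p,\infty\}$.
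Consider the tensor fields in $H^{s,p}_\loc(M)$ whose components $f$, in
boundary coordinates about each point of $\partial M$, satisfy
\begin{equation}\label{eq:fortified}
[f]_{s,j}\in L^r\ \text{near the origin},\qquad 0\le j\le m.
\end{equation}
They form the \Defn{fortified space} $\mathscr H^{s,p;m}(M)$ of \cite{ALM}
when $r=p$, and the fortified space $\mathscr X^{s,p;m}(M)$ when $r=\infty$;
see \S\ref{sec:mobius}. A metric $g$ is \Defn{asymptotically hyperbolic of
class} $\mathscr H^{s,p;m}$ or $\mathscr X^{s,p;m}$ if $\bar g=\rho^2g$ lies in
that space and extends to a continuous metric on $\bar M$ with
$|d\rho|_{\bar g}=1$ on $\partial M$. The following is Theorem 1.1 of
\cite{ALM}.

\begin{theorem}[Yamabe Theorem]\label{thm:yamabe}
Let $g$ be asymptotically hyperbolic, and either
\begin{enumerate}
\item of class $\mathscr H^{s,p;m}$, with $s\ge m$ and $n/p<m\le n$, or
\item of class $\mathscr X^{s,p;m}$, with $s\ge m$, $s>n/p$, and $1\le m<n$.
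\end{enumerate}
Then exactly one positive function $\Theta$ in the same fortified space
satisfies $\Theta|_{\partial M}=1$ and $\R[\Theta^{q_n-2}g]=-n(n-1)$.
\end{theorem}

We treat the two cases together. Their hypotheses amount to
\begin{equation}\label{eq:parameters}
s\ge m\ge 1,\qquad s>\frac np,\qquad \frac nr<m<n+\frac1r,
\end{equation}
and we assume \eqref{eq:parameters} from now on.

The linear theory we need concerns only $L=-\Delta_{\breve g}+n$ on $\Hyp$. Put
$r_0=\infty$ and $r_j=rm/j$ for $1\le j\le m$, and let $\cA^\sigma$ be the space
of $f\in H^{\sigma,p}_\loc(\Hyp)$ for which
\[
\|f\|_{\cA^\sigma}=\sum_{j=0}^m\bigl\|[f]_{\sigma,j}\bigr\|_{L^{r_j}(\Hyp)}
\]
is finite. It is complete, by Fatou's lemma. We will see that $\cA^s$ is an
algebra, and that it coincides locally with the fortified space. Write
$\jw=1+|w|$.

\begin{theorem}[Isomorphism Theorem]\label{thm:linear}\strut
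\begin{enumerate}
\item\label{part:estimate} If $v\in H^{s,p}_\loc(\Hyp)$ and $[v]_s$ is bounded,
then for all $z\in\Hyp$
\[
[v]_s(z)\lesssim\int_\Hyp\jw^{-2n}\,[Lv]_{s-2}(zw)\,dw.
\]
\item\label{part:iso} The map $L\colon\cA^s\to\cA^{s-2}$ is an isomorphism.
\end{enumerate}
\end{theorem}

The reason for part \eqref{part:iso} is easy to state. The inverse of $L$ has
the form $Gf(z)=\int f(zw)\,d\mu(w)$, where $\mu$ is a finite measure whose
density away from $o$ is comparable to $\jw^{-2n}$. For fixed $w$, the map
$z\mapsto zw$ is \emph{linear}, with determinant $\eta$. Composing with it costs
at most a factor $C\jw^m\eta^{-1/r}$ in the Euclidean $W^{m,r}$ norm, and this
factor is $\mu$-integrable precisely when $m<n+1/r$. This accounts for both
upper bounds on $m$ in Theorem \ref{thm:yamabe}.

Several of our ingredients come from earlier work. Convolution on the group
$\Hyp$, and the rule for differentiating it, are used in \cite{WAH} and
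\cite[\S7.2]{ALM} with compactly supported kernels in order to mollify. Our
observation is that the rule can be applied to the Green's kernel itself.
Weighted estimates for that kernel are found in \cite[Chapter 5]{Lee} and
\cite{GS}. Kichenassamy \cite{Kich} proved $C^{2,\alpha}$ boundary regularity
for Euclidean domains by inverting a half-space operator and comparing the
solution with a regular model, and local solutions of the Einstein equation
are built by perturbation from hyperbolic space in \cite{GSz}. Our existence
argument belongs to the variational approach to nonpositive scalar curvature
used in \cite{DM,Gicquaud}. The paper \cite{Gicquaud} also obtains decay, as we
do, by reading the nonlinear equation as a linear perturbation of $-\Delta+n$.

\subsection*{Organization}
The facts we need about function spaces are in \S\ref{sec:spaces}. Theorem
\ref{thm:yamabe} is proved in \S\ref{sec:yamabe}. The proof of Theorem
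\ref{thm:linear} is deferred to \S\ref{sec:linear}, and that of a standard
interior estimate to Appendix \ref{app:interior}. Neither depends on
\S\ref{sec:yamabe}.

\section{Function spaces}\label{sec:spaces}

In this section we list the results that we quote, and then establish the
basic properties of the local norms.

\subsection{Standard facts on a ball}
Besides Sobolev embedding, the Rellich lemma, complex interpolation, and
interior estimates for elliptic operators with smooth coefficients, we use
the following four facts. They hold on any Euclidean ball.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S:product} \emph{Products} \cite[Chapter 4]{RS}; see also
\cite[\S2.1]{HMT}. Since $s\ge1$ and $s>n/p$, for integers $a,b\ge0$ with
$a+b\le2$ we have $\|fh\|_{s-a-b}\lesssim\|f\|_{s-a}\|h\|_{s-b}$.

\item\label{S:compose} \emph{Composition} \cite[\S5.3]{RS}. Let $\sigma\ge1$ and
$1<\nu<\infty$, and let $F$ be smooth on $(0,\infty)$. If $f\in H^{\sigma,\nu}(B)$
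has norm at most $K$ and $K^{-1}\le f\le K$, then
$\|F(f)\|_{H^{\sigma,\nu}(B)}\le C(F,K)$.

\item\label{S:poincare} \emph{Poincar\'e inequality} \cite[\S3]{CM}. Fix
$\theta\in C^\infty_c(B)$ with integral $1$. For every real $\sigma$ we have
$\|f-\langle f,\theta\rangle\|_\sigma\lesssim\|\partial f\|_{\sigma-1}$.

\item\label{S:moser} \emph{Local boundedness and Harnack inequality}
\cite{Stampacchia,Trudinger}. Let
$Pu=-\Div(A\nabla u+uF)+F'\cdot\nabla u+cu$, where $A$ is bounded and uniformly
positive definite, $F,F'\in L^q$, $c\in L^{q/2}$, and $q>n$. Let
$0\le u\in H^{1,2}(B)$ and let $B'\Subset B$ be a ball. If $Pu\le0$, then
$\sup_{B'}u\le C\|u\|_{L^2(B)}$. If $Pu=0$, then $\sup_{B'}u\le C\inf_{B'}u$. The
constant depends only on the balls, $q$, and the bounds on the coefficients.
\end{enumerate}

We fix $q>n$ with $\frac1p-\frac sn\le\frac1q-\frac1n$, so that
$H^{s,p}(B)\subset H^{1,q}(B)$ and $H^{s-2,p}(B)\subset H^{-1,q}(B)$.

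Let $P_jf$ be the polynomial of degree less than $j$ such that
$\langle\partial^\alpha(f-P_jf),\theta\rangle=0$ for $|\alpha|<j$, with $P_0f=0$.
Its coefficients are bounded by $C\|f\|_{L^1(B)}$. Applying \ref{S:poincare}
$j$ times gives the Bramble--Hilbert estimates
\begin{equation}\label{eq:BH}
\|f-P_jf\|_\sigma\lesssim\|\partial^jf\|_{\sigma-j},\qquad
\|f\|_\sigma\lesssim\|f\|_{L^1(B)}+\|\partial^jf\|_{\sigma-j}.
\end{equation}

\subsection{M\"obius parametrizations}\label{sec:mobius}
The chain rule and a linear change of variables give
\begin{gather}
[f\circ\Phi_z]_{\sigma,j}(w)=y^j[f]_{\sigma,j}(zw),\qquad
[f]_{\sigma,j}\lesssim y^{-j}[f]_\sigma,\label{eq:left}\\
\|z\mapsto h(zw)\|_{L^t}=\eta^{-1/t}\|h\|_{L^t}.\label{eq:right}
\end{gather}
Let $dV=\eta^{-n}dw$ be hyperbolic volume. For $\psi\in C_c^\infty(B)$ put
$\psi_w=\psi\circ\Phi_w^{-1}$. Because $dV$ is left invariant, the function
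$\int\psi_w\,dV(w)$ is constant, and we fix $\psi$ so that it equals $1$. Thus
\begin{equation}\label{eq:partition}
f=\int_\Hyp\psi_wf\,dV(w).
\end{equation}
Given $\chi\in C^\infty_c(\Hyp)$, it follows that
$\|\chi f\|_{H^{\sigma,p}(\Reals^n)}\lesssim\int_K[f]_\sigma\,dw$ for a compact set
$K\subset\Hyp$ depending only on $\chi$. Applying this to $f\circ\Phi_z$ and using
H\"older's inequality, we find for $1\le t\le\infty$ that
\begin{equation}\label{eq:average}
y^{n/t}\|\chi\cdot(f\circ\Phi_z)\|_{H^{\sigma,p}(\Reals^n)}
\lesssim\bigl\|[f]_\sigma\bigr\|_{L^t(zK)}.
\end{equation}
Taking $\chi=1$ on $B$ and replacing $f$ by $\partial^jf$ yields
\begin{equation}\label{eq:pointwise}
[f]_{\sigma,j}(z)\lesssim y^{-n/t}\bigl\|[f]_{\sigma,j}\bigr\|_{L^t}.
\end{equation}

As in \cite[Chapter 2]{Lee}, cover $M$ by \Defn{M\"obius parametrizations}
$\Phi_i\colon B_2\to M$. All but finitely many are maps $\Phi_{z_i}$ in one of
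finitely many boundary coordinate systems, their images have bounded overlap,
and the sets $\Phi_i(B_{1/2})$ cover $M$. Put $\rho_i=\rho(\Phi_i(o))$. Transition
maps between overlapping parametrizations of this kind are uniformly bounded
in every $C^k$, even when they come from different boundary coordinates. Hence
neither \eqref{eq:fortified} nor a bound $[f]_\sigma\lesssim y^\lambda$ depends on
the choice of boundary coordinates.

We can now compare \eqref{eq:fortified} with the definition in \cite{ALM}. For
a covariant $k$-tensor $u$, that definition requires the sequences
\[
\rho_i^{\,n/r-k-j}\,\|\chi\,\Phi_i^*\hat\nabla^ju\|_{H^{s-j,p}(\Reals^n)},
\qquad 0\le j\le m,
\]
to lie in $\ell^r$. Here $\hat\nabla$ is a smooth connection on $\bar M$, and
$\chi\in C_c^\infty(B_2)$ equals $1$ on $B_{1/2}$. Pulling back multiplies
components by $\rho_i^{k+j}$, and $\hat\nabla^j$ differs from $\partial^j$ by
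lower-order terms with coefficients smooth on $\bar M$. So the requirement is
that $\rho_i^{n/r}\|\chi\cdot(\partial^jf)\circ\Phi_i\|_{H^{s-j,p}}$ lie in $\ell^r$
for each component $f$ and each $j\le m$. This follows from
\eqref{eq:fortified} by \eqref{eq:average}. It implies \eqref{eq:fortified}
because each ball $zB$ is covered by boundedly many of the sets
$\Phi_i(B_{1/2})$, and a given set is used only for $z$ in a region of Lebesgue
measure $O(\rho_i^n)$.

\subsection{Multiplication}
The Leibniz rule cannot be applied term by term at our level of regularity,
since the individual products may be undefined. The estimate that it suggests
is nevertheless true.

\begin{lemma}\label{lem:product}
Let $a,b\ge0$ be integers with $a+b\le2$. For every $j\ge0$,
\begin{equation}\label{eq:leibniz}
[fh]_{s-a-b,j}\lesssim\sum_{i=0}^j[f]_{s-a,i}\,[h]_{s-b,j-i}.
\end{equation}
Multiplication is continuous from $\cA^{s-a}\times\cA^{s-b}$ to $\cA^{s-a-b}$, and
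each $y\partial_k$ is continuous from $\cA^\sigma$ to $\cA^{\sigma-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:left} it suffices to prove \eqref{eq:leibniz} at $z=o$. Write
$f=f_0+\dots+f_j$, where $f_i=P_{i+1}f-P_if$ for $i<j$ and $f_j=f-P_jf$. By
\eqref{eq:BH} we have $\|f_i\|_{s-a}\lesssim\|\partial^if\|_{s-a-i}$. Each product
$f_iP_{j-i}h$ is a polynomial of degree less than $j$, and so
\[
\partial^j(fh)=\sum_{i=0}^j\partial^j\bigl(f_i\,(h-P_{j-i}h)\bigr).
\]
Now \ref{S:product} and \eqref{eq:BH} give \eqref{eq:leibniz}. Continuity of
multiplication follows from H\"older's inequality, because
$1/r_j=1/r_i+1/r_{j-i}$. Finally, $\partial^j(y\partial_kf)$ is the sum of
$y\partial_k\partial^jf$ and constant multiples of derivatives of order $j$. Hence
$[y\partial_kf]_{\sigma-1,j}\lesssim[f]_{\sigma,j}$.
\end{proof}

We identify a metric $h$ on a subset of $\Hyp$ with its matrix of components,
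and write $I$ for the identity matrix. In the formula
\begin{equation}\label{eq:scalar}
\R[y^{-2}h]=-n(n-1)h^{nn}+2(n-1)\,y\Delta_hy+y^2\R[h],
\end{equation}
the right side is a polynomial in $h^{-1}$, $y\partial h$, and $(y\partial)^2h$,
with at most two derivatives in each monomial. Inversion is smooth in any
Banach algebra. Therefore \emph{$h\mapsto\R[y^{-2}h]$ is a smooth map from a
neighborhood of $I$ in $\cA^s$ to $\cA^{s-2}$}. By \ref{S:product} and
\ref{S:compose}, it is also smooth from the uniformly positive definite
matrices in $H^{s,p}(B)$ to $H^{s-2,p}(B)$. The same facts extend
\eqref{eq:conformal}, by density, to metrics and conformal factors in
$H^{s,p}_\loc$.

\subsection{Relationship with the fortified spaces}
By \eqref{eq:leibniz}, condition \eqref{eq:fortified} is preserved under
multiplication by functions that are smooth up to the boundary. So the next
lemma says that \eqref{eq:fortified} holds exactly when $f$ agrees near the
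origin with an element of $\cA^s$.

\begin{lemma}\label{lem:fortified}\strut
\begin{enumerate}
\item\label{part:identify} Suppose $f\in H^{s,p}_\loc(\Hyp)$ vanishes outside a
bounded subset of $\Reals^n$. Then $f\in\cA^s$ if and only if $[f]_{s,j}\in L^r$
for $0\le j\le m$.
\item\label{part:limit} Every $f\in\cA^s$ extends continuously to $y=0$. As $z$
tends to a boundary point $z_0$, we have $f\circ\Phi_z\to f(z_0)$ in $H^{s,p}(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part \eqref{part:identify} there is nothing to prove if $r=\infty$, so let
$r=p$. The functions $[f]_{s,j}$ have bounded support and $r_j\ge p$, which
gives one implication. Conversely, suppose each $[f]_{s,j}$ is in $L^p$.
Integrating $|\partial^jf(zw)|^p$ over $z\in\Hyp$ and $w\in B$, and using
\eqref{eq:right}, we see that $f$ lies in the Euclidean space $W^{m,p}(\Hyp)$.
Since $mp>n$, Sobolev embedding gives $\partial^jf\in L^{r_j}$ for $0\le j\le m$.
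Put $N=[f]_{s,m}$. By \eqref{eq:BH},
\[
[f]_{s,j}(z)\lesssim\int_B|\partial^jf(zw)|\,dw+y^{m-j}N(z).
\]
The first term is in $L^{r_j}$ by \eqref{eq:right} and Minkowski's inequality.
By \eqref{eq:pointwise} we have $y^mN\lesssim y^{m-n/p}$, which is bounded on the
support of $N$. So the second term is at most $CN^{j/m}$, which is in $L^{r_j}$.

For part \eqref{part:limit}, put $\tau=1-n/(rm)>0$. From \ref{S:poincare}, the
embedding $H^{s,p}(B)\subset C^0(\bar B)$, and \eqref{eq:pointwise} we obtain
\[
\|f\circ\Phi_z-f(z)\|_s\lesssim y\,[f]_{s,1}(z)\lesssim y^\tau\|f\|_{\cA^s}.
\]
In particular $|f(x,\eta y)-f(x,y)|\lesssim y^\tau$ for $\frac12\le\eta\le1$. Summing
a geometric series shows that $f(\cdot,y)$ converges uniformly as $y\to0$, and
both claims follow.
\end{proof}

Thus the trace of a fortified function is its continuous boundary value.

\section{The Yamabe problem}\label{sec:yamabe}

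Let $g$ be as in Theorem \ref{thm:yamabe}, and put
$\kappa=n(n-1)/a_n=n(n-2)/4$. Note that $\kappa(q_n-2)=n$. When working near a
point $P\in\partial M$, we use boundary coordinates centered at $P$ in which
$\bar g(0)=I$. Since $|d\rho|_{\bar g}=1$ at $P$, this can be arranged by a linear
change of coordinates that fixes $y$.

We call a positive $H^{s,p}_\loc$ solution $\Theta$ of \eqref{eq:yamabe}, defined
near $P$, \Defn{tame at $P$} if $[\Theta]_s$ is bounded near $P$ and $\Theta\to1$ at
$P$. The construction has three parts.
\begin{itemize}
\item \textbf{Local solutions.} Near each boundary point there is a tame
solution with the full fortified regularity.
\item \textbf{Comparison.} Any two tame solutions agree to every order less
than $n$.
\item \textbf{Global solution.} There is a solution on $M$ that is tame at
every boundary point.
\end{itemize}
The global solution then inherits the regularity of the local ones.

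\subsection{Local solutions at infinity}
After magnification, $\bar g$ is a small perturbation of $I$ in $\cA^s$. This
puts the problem within reach of the implicit function theorem.

\begin{proposition}\label{prop:local}
Each $P\in\partial M$ has a neighborhood $U$ in $\bar M$ on which
\eqref{eq:yamabe} has a positive solution that is the restriction of an
element of $\cA^s$ and equals $1$ on $U\cap\partial M$. In particular, it is tame
at each point of $U\cap\partial M$.
\end{proposition}

\begin{proof}
For a function $u$ and a symmetric matrix $k$, both small in the Banach algebra
$\cA^s$, define
\[
\mathcal F(k,u)=\R\bigl[y^{-2}(1+u)^{q_n-2}(I+k)\bigr]+n(n-1)\in\cA^{s-2}.
\]
This map is smooth and $\mathcal F(0,0)=0$. By \eqref{eq:conformal}, its derivative
in $u$ at $(0,0)$ is $a_nL$, which is an isomorphism by Theorem
\ref{thm:linear}. So for every sufficiently small $k$ there is a small $u\in\cA^s$
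with $\mathcal F(k,u)=0$.

By Lemma \ref{lem:fortified}, $\bar g-I$ agrees near the origin with a symmetric
matrix $f\in\cA^s$, and $f(0)=0$. Put $f_t(z)=f(tz)$, so that
$[f_t]_{s,j}(z)=t^j[f]_{s,j}(tz)$. For $1\le j\le m$,
\[
\bigl\|[f_t]_{s,j}\bigr\|_{L^{r_j}}
=t^{\,j(1-\frac n{rm})}\bigl\|[f]_{s,j}\bigr\|_{L^{r_j}}\longrightarrow0
\qquad\text{as }t\to0.
\]
Also $[f_t]_s\to0$ uniformly on bounded subsets of $\Reals^n$, by Lemma
\ref{lem:fortified}\eqref{part:limit}. Fix $\chi\in C_c^\infty(\Reals^n)$ equal to $1$
near the origin. Then \eqref{eq:leibniz} and H\"older's inequality show that
$\chi f_t\to0$ in $\cA^s$. Choose $t$ so small that $\mathcal F(\chi f_t,u)=0$ has a
small solution $u$. Dilations are isometries of $\breve g$, so the function
$\Theta(z)=1+u(z/t)$ solves \eqref{eq:yamabe} near $P$.

It remains to find the boundary values. Let $z_0$ be a boundary point near $P$,
and let $h=\Theta^{q_n-2}\bar g$. The metric $\eta^{-2}(h\circ\Phi_z)$ on $B$ is a
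pullback of $y^{-2}h$, so its scalar curvature is $-n(n-1)$. As $z\to z_0$ it
converges in $H^{s,p}(B)$ to $\eta^{-2}h(z_0)$, whose scalar curvature is
$-n(n-1)h^{nn}(z_0)$ by \eqref{eq:scalar}. Hence $h^{nn}(z_0)=1$. Since
$\bar g^{nn}(z_0)=1$ as well, $\Theta(z_0)=1$.
\end{proof}

\subsection{Comparison at infinity}
The difference of two tame solutions satisfies a linear equation that is close
to $Lv=0$, and this forces it to decay.

\begin{proposition}\label{prop:compare}
If $\Theta_1$ and $\Theta_2$ are tame at $P$ and $0<\lambda<n$, then
$[\Theta_1-\Theta_2]_s\lesssim y^\lambda$ near $P$.
\end{proposition}

\begin{proof}
The difference $v=\Theta_1-\Theta_2$ satisfies $-\Delta_gv+Qv=0$, where
\[
Q=a_n^{-1}\R[g]+\kappa(q_n-1)\int_0^1\bigl(t\Theta_1+(1-t)\Theta_2\bigr)^{q_n-2}\,dt.
\]
Pull back by $\Phi_z$ and let $z\to0$. By Lemma \ref{lem:fortified},
$\Phi_z^*g\to\breve g$ in $H^{s,p}(B)$, so the first term of $Q$ tends to $-\kappa$ in
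$H^{s-2,p}(B)$. The integral tends to $1$ uniformly and is bounded in $H^{s,p}(B)$
by \ref{S:compose}, so it tends to $1$ in $H^{s-2,p}(B)$ by the Rellich lemma.
Thus $[Q-n]_{s-2}(z)\to0$.

Multiply $v$ by a fixed cutoff function equal to $1$ near the origin, so that
$[v]_s$ and $[Lv]_{s-2}$ are bounded on all of $\Hyp$. Near the origin we still have
$Lv=(\Delta_g-\Delta_{\breve g})v+(n-Q)v$. By \ref{S:product}, for each $\epsilon>0$
there is then a $\delta>0$ such that
\begin{equation}\label{eq:small}
[Lv]_{s-2}(z)\le\epsilon\,[v]_s(z)\qquad\text{for }|z|<2\delta.
\end{equation}

Fix $z_0=(x_0,y_0)\in\Hyp$ with $|z_0|<\delta$, and define
\[
\omega(z)=\bigl(y_0+|z-z_0|\bigr)^\lambda,\qquad N=\sup_\Hyp\frac{[v]_s}{\omega}<\infty.
\]
Using \eqref{eq:small} where $|z|<2\delta$, and $\omega\ge\delta^\lambda$ elsewhere, we get
$[Lv]_{s-2}\le(\epsilon N+C\delta^{-\lambda})\,\omega$ on $\Hyp$. Since $zw-z=y(w-o)$ and
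$y\le y_0+|z-z_0|$, we also have $\omega(zw)\le(2\jw)^\lambda\omega(z)$. The function
$\jw^{\lambda-2n}$ is integrable because $\lambda<n$. So Theorem
\ref{thm:linear}\eqref{part:estimate} gives
\[
N\le C_\lambda(\epsilon N+C\delta^{-\lambda}),
\]
with $C$ and $C_\lambda$ independent of $\epsilon$ and $z_0$. Taking
$\epsilon=1/(2C_\lambda)$ bounds $N$ independently of $z_0$. The result follows,
because $[v]_s(z_0)\le N\omega(z_0)=Ny_0^\lambda$.
\end{proof}

\subsection{The global solution}
Gluing the local solutions leaves an error that is integrable over $M$. The
natural energy is then finite, and we minimize it.

\begin{proposition}\label{prop:global}
Equation \eqref{eq:yamabe} has a positive solution in $H^{s,p}_\loc(M)$ that is
tame at every point of $\partial M$.
\end{proposition}

\begin{proof}
\textbf{Gluing.} Fix $\lambda$ with $n-1<\lambda<n$. Choose finitely many local
solutions $\Theta_a$ from Proposition \ref{prop:local} whose domains $U_a$ cover
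$\partial M$. Let $\{\chi_0,\chi_a\}$ be a smooth partition of unity on $\bar M$
subordinate to $\{M,U_a\}$, and set
\[
\Theta_*=\chi_0+\sum_a\chi_a\Theta_a,\qquad g_*=\Theta_*^{q_n-2}g,\qquad
E=a_n^{-1}\R[g_*]+\kappa.
\]
Near a boundary point in $U_b$ we have
$\Theta_*-\Theta_b=\sum_a\chi_a(\Theta_a-\Theta_b)$, so Proposition
\ref{prop:compare} gives $[\Theta_*-\Theta_b]_s\lesssim y^\lambda$. As $z$ tends to that
point, $\Theta_*\circ\Phi_z$ and $\Theta_b\circ\Phi_z$ tend to $1$ and $\bar g\circ\Phi_z$
tends to $I$ in $H^{s,p}(B)$. The map $(\Theta,h)\mapsto\R[y^{-2}\Theta^{q_n-2}h]$ is
Lipschitz near $(1,I)$, with values in $H^{s-2,p}(B)$, and $\Theta_b$ is an exact
solution. Hence $[E]_{s-2}\lesssim y^\lambda$ there. By compactness of $\partial M$,
\[
\|E\circ\Phi_i\|_{s-2}\lesssim\rho_i^\lambda\qquad\text{for all }i.
\]
Moreover $\sum_i\rho_i^\lambda\lesssim\int_M\rho^\lambda\,dV_g<\infty$, since $\lambda>n-1$.

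For the rest of the proof, metric quantities refer to $g_*$. The metrics
$\Phi_i^*g_*$ are uniformly positive definite and uniformly bounded in
$H^{s,p}(B)$. Each element of $H^{s-2,p}(B)\subset H^{-1,q}(B)$ is the sum of an $L^q$
function and first derivatives of $L^q$ functions. Apply this in each
parametrization to $E\sqrt{\det g_*}$, and add up the results with a partition of
unity whose derivatives are uniformly bounded in the parametrizations. We
obtain
\[
E=f-\Div F,\qquad f,\,|F|\in L^1(M)\cap L^q(M).
\]
In particular $c=f-|F|^2$ lies in $L^1(M)\cap L^{n/2}(M)$.

\textbf{Minimization.} For $\phi\in H^{1,2}_\loc(M)$ define
\begin{gather*}
J(\phi)=\int_M\Bigl(|\nabla\phi+\phi F|^2+c\,\phi^2+W(\phi)\Bigr)\,dV_{g_*},\\
W(t)=\kappa\Bigl(\frac2{q_n}\bigl(|t|^{q_n}-1\bigr)-(t^2-1)\Bigr).
\end{gather*}
The function $W$ is even, and for $t\ge0$ it is comparable to
$(t-1)^2+|t-1|^{q_n}$. We have
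\[
c\,t^2+\tfrac12W(t)\ge-C\bigl(|c|+|c|^{n/2}\bigr).
\]
This is clear for $|t|\le2$, and for $|t|\ge2$ it is Young's inequality with
exponents $n/2$ and $q_n/2$. The right side is integrable, so $J$ is well defined
with values in $(-\infty,\infty]$, and
\begin{equation}\label{eq:coercive}
\int_M\Bigl(|\nabla\phi+\phi F|^2+\tfrac12W(\phi)\Bigr)\,dV_{g_*}\le J(\phi)+C.
\end{equation}
Also $J(1)<\infty$ and $J(|\phi|)=J(\phi)$, so there is a minimizing sequence
$\phi_k\ge0$ with $J(\phi_k)$ bounded. On the sets $\Phi_i(B)$, inequality
\eqref{eq:coercive} bounds $\phi_k$ in $L^{q_n}$, hence $\phi_kF$ in $L^2$, and hence
$\phi_k$ in $H^{1,2}$, uniformly in $i$ and $k$. Pass to a subsequence that converges
to some $\phi\ge0$, weakly in $H^{1,2}_\loc$ and almost everywhere. Weak lower
semicontinuity for the first term of $J$, and Fatou's lemma for the other two
together, show that $\phi$ is a minimizer. By \eqref{eq:coercive},
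$\phi-1\in L^2(M)$. Compactly supported variations give
\begin{equation}\label{eq:EL}
-\Div(\nabla\phi+\phi F)+\langle F,\nabla\phi\rangle+(f-\kappa)\phi
=-\kappa\phi^{q_n-1},
\end{equation}
which is the weak form of \eqref{eq:yamabe} for the metric $g_*$.

\textbf{Tameness.} The right side of \eqref{eq:EL} is nonpositive, so the first
part of \ref{S:moser} bounds $\phi$ on $M$. We may then absorb $\kappa\phi^{q_n-2}$
into the zeroth-order coefficient. The second part of \ref{S:moser} gives
$\sup\phi\le C\inf\phi$ on each $\Phi_i(B_{1/2})$, with $C$ independent of $i$. Since
$\phi-1\in L^2(M)$, we have
\begin{equation}\label{eq:L2}
\|\phi\circ\Phi_i-1\|_{L^2(B)}\to0\qquad\text{as }i\to\infty.
\end{equation}
So $\phi\ge1/(2C)$ on all but finitely many of the sets $\Phi_i(B_{1/2})$. As $M$ is
connected, the Harnack inequality carries a positive lower bound to the
remaining ones.

The interior estimate of Proposition \ref{prop:interior} now bounds
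$\phi\circ\Phi_i$ in $H^{s,p}(B_{3/4})$, uniformly in $i$. Thus $[\phi]_s$ is bounded
near the boundary. The functions $\phi\circ\Phi_i$ are also equicontinuous on
$B_{3/4}$, so \eqref{eq:L2} implies that $\phi\to1$ at $\partial M$. The required
solution is $\Theta_*\phi$.
\end{proof}

\subsection{Boundary regularity and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:yamabe}]
Let $\Theta$ be the solution from Proposition \ref{prop:global}. Given
$P\in\partial M$, let $\Theta_P$ be the solution from Proposition \ref{prop:local}. By
\eqref{eq:parameters} we can choose $\lambda$ with $m-1/r<\lambda<n$. Proposition
\ref{prop:compare} and \eqref{eq:left} give, near $P$,
\[
[\Theta-\Theta_P]_{s,j}\lesssim y^{\lambda-m}\in L^r,\qquad 0\le j\le m.
\]
Since $\Theta_P$ satisfies \eqref{eq:fortified}, so does $\Theta$. This proves
existence.

Suppose $\Theta_1$ and $\Theta_2$ are two solutions as in the theorem. Put
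$g_1=\Theta_1^{q_n-2}g$ and $\phi=\Theta_2/\Theta_1$. Then
$\Delta_{g_1}\phi=\kappa(\phi^{q_n-1}-\phi)$ by \eqref{eq:conformal}, and $\phi\to1$ at
$\partial M$ by Lemma \ref{lem:fortified}. For $\epsilon>0$, the function
$v=(\phi-1-\epsilon)_+$ lies in $H^{1,2}$ and has compact support. Testing the
equation against it yields
\[
\int_M\Bigl(|\nabla v|_{g_1}^2+\kappa(\phi^{q_n-1}-\phi)\,v\Bigr)\,dV_{g_1}=0,
\]
so $v=0$. Hence $\Theta_2\le\Theta_1$, and the two are equal by symmetry.
\end{proof}

\section{The Green's operator on the half space}\label{sec:linear}

In this section we prove Theorem \ref{thm:linear}. Let $d$ denote hyperbolic
distance. The function $\cosh d(o,\cdot)$ is annihilated by $L$, and reduction of
order gives the second radial solution
\[
\Gamma(t)=\frac{\cosh t}{|S^{n-1}|}\int_t^\infty\frac{du}{\cosh^2u\,\sinh^{n-1}u}.
\]
It has the Newtonian singularity at $t=0$, so it is a fundamental solution, and
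it is $O(e^{-nt})$ as $t\to\infty$. For $f\in C_c^\infty(\Hyp)$ put
\begin{equation}\label{eq:G}
Gf(z)=\int_\Hyp\Gamma(d(z,z'))f(z')\,dV(z')=\int_\Hyp\Gamma(d(o,w))f(zw)\,dV(w).
\end{equation}
Since the kernel is symmetric, $G$ extends to compactly supported distributions,
and $LGf=GLf=f$ for these. Both $L$ and $G$ commute with composition by $\Phi_z$.

\subsection{Compactly supported data}

\begin{lemma}\label{lem:green}
If $\sigma\in\Reals$ and $f\in H^{\sigma-2,p}_\loc(\Hyp)$ has compact support in $\Hyp$,
then
\[
\|Gf\|_\sigma\lesssim\int_\Hyp\jw^{-2n}[f]_{\sigma-2}(w)\,dw,
\]
with a constant independent of the support.
\end{lemma}

\begin{proof}
We have $\cosh d(o,w)=(1+|w|^2)/(2\eta)$, and so
$e^{-nd(o,w)}dV\lesssim\jw^{-2n}dw$. By \eqref{eq:partition} it therefore suffices
to show that
\[
\|G(\psi_wf)\|_\sigma\lesssim e^{-nd(o,w)}[f]_{\sigma-2}(w).
\]
For $d(o,w)\le5$ this is interior regularity for $L$. For $d(o,w)>5$, the value of
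$G(\psi_wf)$ at $a\in B$ is the pairing of $\psi\cdot(f\circ\Phi_w)$ with the function
$b\mapsto\Gamma(d(a,wb))$. As a function of $(a,b)\in B_2\times B_2$, this kernel is
$O(e^{-nd(o,w)})$ and is annihilated by the elliptic operator $L_a+L_b$. So all of
its derivatives on $B\times B$ are $O(e^{-nd(o,w)})$ too, and the estimate follows.
\end{proof}

To move derivatives through $G$ we use operators of the form
\[
T=x^\gamma y^l\,\partial_x^\beta\partial_y^l,\qquad|\gamma|\le|\beta|,
\]
which we call \Defn{admissible} of order $|\beta|+l$. The coefficient of an
admissible operator of order $j$ has degree at most $j$, and therefore
\begin{equation}\label{eq:T}
[Tf]_{\sigma-j}(w)\lesssim\jw^j[f]_{\sigma,j}(w).
\end{equation}

\begin{lemma}\label{lem:commute}
For each multi-index $\alpha$ there are functions $c_T\in C^\infty(\Hyp)$, indexed by
the admissible operators of order exactly $|\alpha|$, such that
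$\partial^\alpha Gf=\sum_Tc_T\,G(Tf)$ for all compactly supported distributions $f$.
\end{lemma}

\begin{proof}
By density we may assume that $f$ is smooth. Differentiate the last integral in
\eqref{eq:G}. With $w=(\xi,\eta)$ held fixed,
\[
\partial_x^{\alpha'}\partial_y^k\bigl(f(zw)\bigr)
=\bigl((\xi\cdot\partial_x+\eta\,\partial_y)^k\partial_x^{\alpha'}f\bigr)(zw).
\]
Write $zw=(x',y')$, substitute $\xi=(x'-x)/y$ and $\eta=y'/y$, and expand. Each term
is a smooth function of $z$ times $(Tf)(zw)$, with $T$ admissible of order
$|\alpha'|+k$.
\end{proof}

\subsection{General data}
Choose $\zeta\in C_c^\infty(\Reals)$ equal to $1$ near $0$, and set
\[
\chi_k(z)=\zeta\bigl(|z|/k\bigr)\,\zeta\bigl(1/(ky)\bigr),\qquad k\ge1.
\]
These functions have compact support in $\Hyp$, and on any compact set they equal
$1$ for large $k$. Each derivative of the first factor gains $1/k$, while
$|z|\lesssim k$ on its support. The second factor is independent of $x$ and stays
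bounded under each $y^l\partial_y^l$. So for every admissible $T$, the functions
$(T\chi_k)\circ\Phi_w$ are bounded in each $C^N(B)$, uniformly in $k$ and $w$.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
For part \eqref{part:estimate}, apply Lemma \ref{lem:green} to
$\chi_kv=GL(\chi_kv)$. The functions $[L(\chi_kv)]_{s-2}$ are uniformly bounded and
converge pointwise to $[Lv]_{s-2}$. Dominated convergence gives the estimate at
$z=o$, and replacing $v$ by $v\circ\Phi_z$ gives it in general.

For part \eqref{part:iso}, note that $L\colon\cA^s\to\cA^{s-2}$ is continuous by
Lemma \ref{lem:product} and injective by part \eqref{part:estimate}. Let
$f\in\cA^{s-2}$. Since $[f]_{s-2}$ is bounded, Lemma \ref{lem:green} and its
translates show that $G(\chi_kf)$ converges in $H^{s,p}_\loc$ to a limit $Gf$, which
satisfies $LGf=f$. By dominated convergence the cutoffs $\chi_k\circ\Phi_z$ give the
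same limit, so the extended operator $G$ still commutes with $\Phi_z$. We claim
that
\begin{equation}\label{eq:main}
[Gf]_{s,j}(z)\lesssim\int_\Hyp\jw^{j-2n}[f]_{s-2,j}(zw)\,dw,\qquad0\le j\le m.
\end{equation}

By \eqref{eq:left} we may take $z=o$. Lemmas \ref{lem:green} and
\ref{lem:commute} give
\[
\|\partial^jG(\chi_kf)\|_{s-j}\lesssim
\sum_T\int_\Hyp\jw^{-2n}\,[T(\chi_kf)]_{s-2-j}(w)\,dw,
\]
where $T$ runs over the admissible operators of order $j$. By the Leibniz rule,
$T(\chi_kf)$ is a linear combination of products $(T'\chi_k)(T''f)$, with $T'$ and
$T''$ admissible of order at most $j$. By \eqref{eq:T}, the integrands are thus
dominated by a multiple of $\sum_{i\le j}\jw^{i-2n}[f]_{s-2,i}(w)$. This function
is integrable by H\"older's inequality, because for each $i$ either $i<n$, or
$i=n$ and $r_i<\infty$. Letting $k\to\infty$ and using \eqref{eq:T} again, we obtain
\eqref{eq:main}.

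Finally, Minkowski's inequality and \eqref{eq:right} turn \eqref{eq:main} into
\[
\bigl\|[Gf]_{s,j}\bigr\|_{L^{r_j}}\lesssim
\bigl\|[f]_{s-2,j}\bigr\|_{L^{r_j}}\int_\Hyp\jw^{j-2n}\eta^{-1/r_j}\,dw.
\]
In polar coordinates, one sees that the integral converges when $1/r_j<1$ and
$j-1/r_j<n$. The first condition holds because $r_j\ge r>1$. The second holds
because $j-1/r_j=\frac jm(m-\frac1r)<n$ by \eqref{eq:parameters}. So $G$ is a
bounded inverse of $L$.
\end{proof}

\appendix
\section{Interior regularity}\label{app:interior}

The following estimate is a consequence of the local theory of \cite{HMT}. For
completeness we prove it directly, using the rescaling method of that paper.

\begin{proposition}\label{prop:interior}
Let $h$ be a metric on $B$ with $\|h\|_s\le K$ and $h\ge K^{-1}I$. Let $\phi$ be a weak
solution of \eqref{eq:yamabe} for $h$, with $\|\phi\|_{H^{1,2}(B)}\le K$ and
$K^{-1}\le\phi\le K$. Then $\|\phi\|_{H^{s,p}(B')}\le C(K,B')$ for every ball
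$B'\Subset B$.
\end{proposition}

\begin{proof}
It suffices to prove the bound on a ball of uniform size about each point of
$\bar{B'}$. Take affine coordinates centered at such a point, with $h(0)=I$. Let $D$
be the unit ball, and put $h_t(z)=h(tz)$ for small $t>0$. Dilation by $t$ has norm
$O(t^{\sigma-n/p})$ on $H^{\sigma,p}(\Reals^n)$ for $\sigma=0$ and $\sigma=-1$, and so for all
$\sigma$ in between. With $l=\lceil s\rceil$, estimate \eqref{eq:BH} therefore gives
\[
\|h_t-I\|_{H^{s,p}(D)}\lesssim\|h_t-I\|_{L^1(D)}+\|\partial^lh_t\|_{H^{s-l,p}(D)}
\lesssim\|h_t-I\|_{L^1(D)}+t^{s-n/p}.
\]
Since $h$ is H\"older continuous, this tends to $0$ at a rate controlled by $K$.

The function $u(z)=\phi(tz)$ satisfies
\[
-\partial_i(A^{ij}\partial_ju)+bu=c\,u^{q_n-1},
\]
where $A$, $b$, and $c$ are the products of $\sqrt{\det h_t}$ with $h_t^{-1}$,
$\R[h_t]/a_n$, and $-n(n-1)t^2/a_n$, respectively. For small $t$, the coefficients
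$A-I$ and $c$ are small in $H^{s,p}(D)$, and $b$ is small in $H^{s-2,p}(D)$. Multiply
these three by a fixed cutoff function that is supported in $D$ and equals $1$ on
$\frac12D$, and put $\mathcal P=1-\partial_iA^{ij}\partial_j+b$ on $\Reals^n$.

Consider the pairs $(\sigma,1/\nu)$ on the segment from $(1,1/2)$ to $(s,1/p)$. For all
of them, $A$ and $c$ act boundedly on $H^{\sigma,\nu}$ and on $H^{\sigma-1,\nu}$, and
$\mathcal P-(1-\Delta)\colon H^{\sigma,\nu}\to H^{\sigma-2,\nu}$ has small norm. At the first
endpoint this follows from the H\"older and Sobolev inequalities, since $A-I$ and $c$
are small in $H^{1,q}$ and $b$ is small in $H^{-1,q}$, with $q>n$. At the second it
follows from \ref{S:product}, and in between by interpolation. Fix $t$, depending
only on $K$ and $B'$, so small that one Neumann series inverts $\mathcal P$ on all of
these spaces.

Suppose that $u$ is bounded in $H^{\sigma,\nu}$ on a ball about $0$ contained in
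$\frac12D$, and let $\chi$ be a cutoff function supported in that ball and equal to $1$
near $0$. By \ref{S:compose},
\[
\mathcal P(\chi u)=\chi\,(u+c\,u^{q_n-1})-\partial_i(A^{ij}u\,\partial_j\chi)
-A^{ij}\partial_i\chi\,\partial_ju
\]
is bounded in $H^{\sigma-1,\nu}$. It has compact support, so it is bounded in
$H^{\sigma'-2,\nu'}$ for any pair on the segment with
$|\sigma'-\sigma|+n|1/\nu'-1/\nu|<1$. Inverting $\mathcal P$ bounds $\chi u$ in
$H^{\sigma',\nu'}$. A fixed number of such steps, on shrinking balls, leads from
$H^{1,2}$ to $H^{s,p}$.
\end{proof}

\begin{thebibliography}{AILS18}

\bibitem[ACF92]{ACF}
L.~Andersson, P.~T. Chru\'sciel, and H.~Friedrich, \emph{On the regularity of
solutions to the Yamabe equation and the existence of smooth hyperboloidal initial
data for Einstein's field equations}, Comm. Math. Phys. \textbf{149} (1992),
587--612.

\bibitem[AILS18]{WAH}
P.~T. Allen, J.~Isenberg, J.~M. Lee, and I.~Stavrov Allen, \emph{Weakly
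asymptotically hyperbolic manifolds}, Comm. Anal. Geom. \textbf{26} (2018), 1--61.

\bibitem[ALM22]{ALM}
P.~T. Allen, J.~M. Lee, and D.~Maxwell, \emph{Sobolev-class asymptotically
hyperbolic manifolds and the Yamabe problem}, arXiv:2206.12854.

\bibitem[AM88]{AM}
P.~Aviles and R.~C. McOwen, \emph{Complete conformal metrics with negative scalar
curvature in compact Riemannian manifolds}, Duke Math. J. \textbf{56} (1988),
395--398.

\bibitem[CM10]{CM}
M.~Costabel and A.~McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e
integral operators for de Rham complexes on Lipschitz domains}, Math. Z.
\textbf{265} (2010), 297--320.

\bibitem[DM15]{DM}
J.~Dilts and D.~Maxwell, \emph{Yamabe classification and prescribed scalar
curvature in the asymptotically Euclidean setting}, arXiv:1503.04172.

\bibitem[Gic19]{Gicquaud}
R.~Gicquaud, \emph{Prescribed non positive scalar curvature on asymptotically
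hyperbolic manifolds with application to the Lichnerowicz equation},
arXiv:1909.05343.

\bibitem[GS12]{GS}
R.~Gicquaud and A.~Sakovich, \emph{A large class of non-constant mean curvature
solutions of the Einstein constraint equations on an asymptotically hyperbolic
manifold}, Comm. Math. Phys. \textbf{310} (2012), 705--763.

\bibitem[GSz17]{GSz}
M.~J. Gursky and G.~Sz\'ekelyhidi, \emph{A local existence result for
Poincar\'e--Einstein metrics}, arXiv:1712.04017.

\bibitem[HMT23]{HMT}
M.~Holst, D.~Maxwell, and G.~Tsogtgerel, \emph{A scaling approach to elliptic
theory for geometrically-natural differential operators with Sobolev-type
coefficients}, arXiv:2306.15842.

\bibitem[Kic05]{Kich}
S.~Kichenassamy, \emph{Boundary behavior in the Loewner--Nirenberg problem},
J. Funct. Anal. \textbf{222} (2005), 98--113.

\bibitem[Lee06]{Lee}
J.~M. Lee, \emph{Fredholm operators and Einstein metrics on conformally compact
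manifolds}, Mem. Amer. Math. Soc. \textbf{183} (2006), no.~864.

\bibitem[LN74]{LN}
C.~Loewner and L.~Nirenberg, \emph{Partial differential equations invariant under
conformal or projective transformations}, Contributions to Analysis, Academic
Press, New York, 1974, pp.~245--272.

\bibitem[Maz91]{Mazzeo}
R.~Mazzeo, \emph{Regularity for the singular Yamabe problem}, Indiana Univ.
Math. J. \textbf{40} (1991), 1277--1299.

\bibitem[RS96]{RS}
T.~Runst and W.~Sickel, \emph{Sobolev spaces of fractional order, Nemytskij
operators, and nonlinear partial differential equations}, de Gruyter, Berlin, 1996.

\bibitem[Sta65]{Stampacchia}
G.~Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du
second ordre \`a coefficients discontinus}, Ann. Inst. Fourier \textbf{15} (1965),
189--257.

\bibitem[Tru73]{Trudinger}
N.~S. Trudinger, \emph{Linear elliptic operators with measurable coefficients},
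Ann. Scuola Norm. Sup. Pisa (3) \textbf{27} (1973), 265--308.

\end{thebibliography}

\end{document}
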